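\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\db{\bar\partial}

\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Generic semi-continuity of the algebraic dimension in non-K\"ahler families of compact complex manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\parag{Abstract}
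The algebraic dimension is not semi-continuous in non-K\"ahler families, because the volume of a divisor may tend to infinity. We prove that this failure is confined to an analytic subset of the base, and that the volumes grow at most logarithmically near it. The only assumption is that the closed holomorphic $1$-forms of the general fibre come from its Albanese torus, and the analytic subset is taken inside the locus where their number does not jump. Both restrictions are empty when $b_1\leq 1$.\\

AMS Classification 2020 : 32G05-32J10-32U05

\newpage

\section{Statement of results.}

This Note starts from the article [B.14] of D. Barlet. A {\bf family} will be a proper holomorphic submersion $\pi:\X\to S$, with connected fibres $X_s$ of dimension $n\geq 2$, over a connected complex manifold $S$ of dimension $m\geq 1$. We write $a(X)$ for the algebraic dimension of $X$.

When $\pi$ is a K\"ahler morphism, $a(X_s)$ never falls below its very general value [C.81]. The articles [P.13] and [B.14] allow one non-K\"ahler fibre, on which they impose a condition. Later work ([B.17], [P.19], [R.24]) removes the condition on the special fibre and keeps an assumption of K\"ahler type on the general one. In all these results the aim is to bound the volumes of the relative divisors.

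Without such an assumption the volumes are unbounded [D-T.12] and semi-continuity is false. Fujiki and Pontecorvo [F-P.10] found a family of class VII surfaces over a disc with $a(X_s)=1$ for $s\neq 0$ and $a(X_0)=0$ (see also [B.16]). It is then not even clear that a very general value exists. A component of the relative divisor space is no longer proper over $S$, and its image could be an open set with a large complement. We show that this does not happen, under a condition on $1$-forms which has nothing to do with K\"ahler metrics.\\

For a compact connected complex manifold $X$, let $F(X)\subset H^1(X,\C)$ be the space of classes of closed holomorphic $1$-forms. Let $P(X)\subset H^1(X,\R)$ be the space of their real parts.

\begin{defn}
We say that $X$ has {\bf rational periods} if $P(X)$ is spanned by integral classes.
\end{defn}

This means that the periods of the closed holomorphic $1$-forms make up a lattice, so that these forms come from the Albanese torus. In a family, let $S^0$ be the set where $\dim F(X_s)$ is minimal. Its complement is a nowhere dense closed analytic subset of $S$ (see 2.2).

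\begin{thm}\label{premier}
Let $\pi:\X\to S$ be a family. Assume that $X_s$ has rational periods for all $s$ in a set of positive measure. Then there exist an integer $a$ and a nowhere dense closed analytic subset $Z$ of $S^0$ such that
\begin{enumerate}[i)]
\item $a(X_s)\geq a$ for {\bf each} $s\in S^0\setminus Z$;
\item $a(X_s)=a$ outside a countable union of locally closed complex submanifolds of $S$ of positive codimension.
\end{enumerate}
In particular, in {\bf any} family with $b_1(X_s)\leq 1$, the algebraic dimension has a very general value, and it falls below this value only inside a nowhere dense closed analytic subset of $S$.
\end{thm}

\begin{thm}\label{second}
In this situation assume $a\geq 1$, and fix hermitian metrics on $\X$ and $S$. The set $Z$ can be chosen so that each $s_0\in Z$ has a neighbourhood $U$, and there is a constant $C$, with the following property. For each $s\in U\setminus Z$, the fibre $X_s$ contains an effective divisor $D$ of Iitaka dimension at least $a$ with
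$$\vol(D)\leq C\log\frac{1}{\dist(s,Z)} .$$
\end{thm}

\parag{some remarks}
\begin{enumerate}
\item We always have $\dim P(X)=2\dim_\C F(X)\leq b_1(X)$. So the periods are rational when $b_1(X)\leq 2$, when $X$ has no closed holomorphic $1$-form, and when $X$ is in Fujiki's class $\mathcal C$. When $b_1\leq 1$ we have $F=0$ and $S^0=S$. Nothing is assumed on the Hodge numbers $h^{0,q}(X_s)$, which may jump.
\item The set $Z$ cannot be omitted. Pull back the family of [F-P.10] by a small holomorphic function $g$ and multiply the fibres by $\mathbb P^{n-2}$. Then $b_1=1$, and the algebraic dimension drops exactly on $\{g=0\}$.
\item The theorem also gives a very general value for a proper surjective morphism of irreducible complex spaces, if its general fibre is irreducible and has a desingularization with rational periods. It suffices to desingularize the total space and to remove an analytic subset of the base.
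\item We do not reach all families. For instance, let $E$ be an elliptic curve and $t\in E$ a point of infinite order. The quotient of $E\times(\C^2\setminus\{0\})$ by $(z,w)\mapsto(z+t,2w)$ does not have rational periods. We do not know whether Theorem \ref{premier} holds for families of manifolds of this kind, nor whether the closure of $Z$ in $S$ is always analytic.
\item As in [P.13] and [B.14], we compute volumes with Gauduchon forms. The new point is that we do not try to bound them. We compare the volume with $-\log|\chi|$, where $\chi$ is a {\it holomorphic} function on the relative Picard space. The model is the degree of a flat line bundle on a class VII surface, used in [D-T.12]. The values of $\chi$ then behave like the inverses of the zeros of an entire function of finite order depending on $s$, and we can adapt a classical argument of Lelong.
\end{enumerate}

\section{Algebraic dimension and line bundles.}

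\subsection{Absolute case.}

Let $X$ be a compact connected complex manifold of dimension $n$, and let $k\geq 1$. A holomorphic line bundle $L$ will be called {\bf $k$-large} if
$$h^0(X,L^j)\geq\binom{j+k}{k}\qquad\text{for all } j\geq 1 .$$
An effective divisor $D$ is $k$-large if $\cO(D)$ is.

\begin{lemma}\label{large}
A $k$-large line bundle has Iitaka dimension at least $k$. We have $a(X)\geq k$ if and only if $X$ carries a $k$-large line bundle.
\end{lemma}

\parag{proof} If $L$ has Iitaka dimension $\kappa\geq 0$, then $h^0(X,L^j)=O(j^\kappa)$ and $\kappa\leq a(X)$ (see [U.75], Theorem 8.1). This gives the first assertion and one implication.

Conversely, let $f_1,\dots,f_k$ be algebraically independent meromorphic functions, and let $D$ be the sum of their polar divisors. The monomials of degree $\leq j$ in the $f_i$ are linearly independent sections of $\cO(jD)$. $\hfill\blacksquare$\\

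A {\bf test form} is a smooth real $(n-1,n-1)$-form $\Omega$ with $\partial\db\Omega=0$. There is a positive definite one [G.77]. If $D$ is the divisor of a section of a hermitian line bundle $(L,h)$, the Poincar\'e-Lelong formula gives
\begin{equation}\label{PL}
\int_D\Omega=\int_X c_1(L,h)\wedge\Omega .
\end{equation}
By the duality between Bott-Chern and Aeppli cohomology [S.07], a closed real $(1,1)$-form is $\partial\db$-exact if and only if it is orthogonal to all test forms.

Let $e:H^1(X,\C)\to H^1(X,\cO)$ be the natural map. Its kernel is $F(X)$. It is injective on $H^1(X,\R)$, by the maximum principle. Hence $F(X)\cap\overline{F(X)}=0$, which gives the formula for $\dim P(X)$ in remark 1.

\begin{lemma}\label{exact}
Let $\beta$ be a $\db$-closed $(0,1)$-form. The $(1,1)$-form $d(\beta+\bar\beta)$ is orthogonal to all test forms if and only if the class of $\beta$ lies in $e(H^1(X,\R))$.
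\end{lemma}

\parag{proof} If $\beta=\xi^{0,1}+\db g$ with $\xi$ real and closed, then $d(\beta+\bar\beta)=\partial\db(g-\bar g)$.

Conversely, suppose $d(\beta+\bar\beta)=i\partial\db g$ with $g$ real. Put $\beta'=\beta-\frac i2\db g$. Then $\beta'+\bar\beta'$ is a closed real form, and $e$ maps its class to the class of $\beta$. $\hfill\blacksquare$

\subsection{The relative case.}

Fix $s_0\in S$ and a small coordinate ball $U$ with center $s_0$. We identify $\X_U=\pi^{-1}(U)$ with $X\times U$ as a smooth manifold, and we put $H=H^1(X,\R)$ and $\Lambda=H^1(X,\Z)$.

We use the direct image and base change theorems of Grauert (see [B-S.76], Chapter III) in the following form. For $U$ small enough, there are a bounded complex $K^\bullet$ of finite free $\cO(U)$-modules and an $\cO(U)$-linear quasi-isomorphism from $K^\bullet$ to the Dolbeault complex $\mathcal A^{0,\bullet}(\X_U)$. For each $s\in U$ it induces a quasi-isomorphism $K^\bullet(s)\to\mathcal A^{0,\bullet}(X_s)$.

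After splitting off acyclic summands, we may assume that the differentials of $K^\bullet$ vanish at $s_0$. Then $K^0$ has rank one, and $K^0\to K^1$ is zero because $h^0(X_s,\cO)=1$ for all $s$. Let $\beta_1,\dots,\beta_q$ and $(\gamma_i)$ be the images of bases of $K^1$ and $K^2$. We have
$$\db\beta_j=\sum_i A_{ij}(s)\gamma_i,\qquad A(s_0)=0,\qquad H^1(X_s,\cO)=\ker A(s)\subset\C^q .$$
The maps $e_s:H\otimes\C\to\ker A(s)\subset\C^q$ depend holomorphically on $s$, and $F(X_s)=\ker e_s$. So $S\setminus S^0$ is closed, analytic and nowhere dense, and $S^0$ is connected.

Since $e_s$ is injective on $H$, the group $\Lambda$ acts freely and properly on $U\times\C^q$ by $(s,\lambda)\mapsto(s,\lambda+e_s(\nu))$. Let $\mathcal P$ be the quotient manifold and $p:\mathcal P\to U$ the projection.\\

Let $c\in H^2(X,\Z)$. On $\X_U$ choose a smooth hermitian line bundle of class $c$ with a unitary connection $\nabla$, and let $\eta$ be its Chern form. As $\eta^{0,2}$ is $\db$-closed, we may write
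$$\eta^{0,2}=\sum_i b_i(s)\gamma_i+\db\beta_0$$
with $b_i$ holomorphic. For $\lambda\in\C^q$ put $\beta=\beta_0+\sum\lambda_j\beta_j$. The unitary connection $\nabla+2\pi i(\beta+\bar\beta)$ has Chern form $\eta-d(\beta+\bar\beta)$, whose $(0,2)$ part is $\sum_i\big(b(s)-A(s)\lambda\big)_i\gamma_i$. So each point of the analytic set
$$V_c=\{(s,\lambda)\in U\times\C^q\ :\ A(s)\lambda=b(s)\}$$
defines a holomorphic line bundle $L_{s,\lambda}$ on $X_s$.

Because $K^\bullet(s)\to\mathcal A^{0,\bullet}(X_s)$ is a quasi-isomorphism, every holomorphic line bundle of class $c$ on $X_s$ is obtained in this way. By the exponential sequence, $L_{s,\lambda}\simeq L_{s,\lambda'}$ if and only if $\lambda-\lambda'\in e_s(\Lambda)$.

\parag{Claim} The points $(s,\lambda)\in V_c$ for which $L_{s,\lambda}$ is $k$-large define a closed analytic subset $W_c$ of $\mathcal P$.

\parag{proof} Let $T\to V_c$ be a desingularization. On the manifold $\X_U\times_UT$, the connection above has a curvature with zero $(0,2)$ part. So it defines a holomorphic line bundle. By Grauert's semi-continuity theorem, each inequality $h^0(L^j)\geq\binom{j+k}{k}$ defines an analytic subset of $T$. The intersection of these subsets is analytic. Its image in $V_c$ is analytic by Remmert's theorem, and it is invariant under $\Lambda$. $\hfill\blacksquare$\\

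Let $W_c^+$ be the union of the irreducible components of $W_c$ on which $p$ has generic rank $m$. Call a subset of $S$ {\bf negligible} if it lies in a countable union of locally closed complex submanifolds of positive codimension. The other components of $W_c$ have negligible images. By Lemma \ref{large} we obtain:

\parag{Conclusion} The set $\{s\in U: a(X_s)\geq k\}$ is the union of the sets $p(W_c^+)$, $c\in H^2(X,\Z)$, and of a negligible set.\\

We end this section with the consequence of our assumption that will be used.

\begin{lemma}\label{constant}
Under the assumption of Theorem \ref{premier}, on each ball $U\subset S^0$ as above, $P(X_s)$ is a rational subspace $P$ of $H$ independent of $s$.
\end{lemma}

\parag{proof} On $U$ the spaces $F(X_s)$ form a holomorphic vector bundle, of rank $f$ say. Let $P$ be a rational subspace of $H$ of dimension $2f$. The condition $P(X_s)=P$ is equivalent to $F(X_s)\subset P\otimes\C$, so it defines an analytic subset of $U$.

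There are countably many such $P$. So, if the periods are rational on a subset of $U$ of positive measure, one of these analytic subsets is all of $U$. This applies to at least one ball, then to each ball meeting it, and finally to all balls since $S^0$ is connected. $\hfill\blacksquare$

\section{A substitute for the properness of the space of relative divisors.}

We first check that test forms can be deformed.

\begin{lemma}\label{test}
Each test form $\Omega$ on $X_{s_0}$ belongs to a continuous family of test forms $\Omega_s$ on $X_s$, for $s$ near $s_0$.
\end{lemma}

\parag{proof} Choose a smooth family of hermitian forms $\omega_s$ with $\omega_{s_0}$ a Gauduchon metric, and put
$$Q_sg=i\partial\db(g\,\omega_s^{n-1})/\omega_s^n .$$
This elliptic operator has index $0$, and the kernel of its adjoint consists of the constants, by the maximum principle. So its kernel has dimension one, and at $s_0$ it consists of the constants. It follows that
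$$(g,t)\mapsto\Big(Q_sg+t,\ \int_{X_s} g\,\omega_s^n\Big)$$
is an isomorphism $\mathcal C^{2,\alpha}\times\R\to\mathcal C^{\alpha}\times\R$ at $s_0$. It remains one near $s_0$, with an inverse continuous in $s$.

Extend $\Omega$ to a smooth family of real $(n-1,n-1)$-forms $\Omega'_s$, and solve
$$Q_sg_s+t_s=-i\partial\db\Omega'_s/\omega_s^n,\qquad \int_{X_s} g_s\,\omega_s^n=0 .$$
Integration gives $t_s=0$, and we have $g_{s_0}=0$. Take $\Omega_s=\Omega'_s+g_s\omega_s^{n-1}$. $\hfill\blacksquare$\\

From now on we make the assumption of Theorem \ref{premier}. We take $s_0\in S^0$ and $U\subset S^0$. For $\lambda\in\C^q$ we write $\|\lambda\|_s$ for the distance from $\lambda$ to the real subspace $e_s(H)$.

\begin{prop}\label{character}
After shrinking $U$, there exist a constant $C$ and complex linear forms $\ell_s$ on $\C^q$, holomorphic in $s\in U$ and integer valued on $e_s(\Lambda)$, with the following property. For each $c\in H^2(X,\Z)$ there is a constant $C_c$ such that, whenever $(s,\lambda)\in V_c$ and $D$ is the divisor of a non zero section of $L_{s,\lambda}$,
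\begin{enumerate}[i)]
\item $\|\lambda\|_s\leq C\vol(D)+C_c$;
\item $C^{-1}\vol(D)-C_c\leq\im\ell_s(\lambda)\leq C\vol(D)+C_c$.
\end{enumerate}
\end{prop}

\parag{proof} We replace $U$ by a relatively compact smaller ball, so that the forms $\eta$ and $\beta_0$ attached to each $c$ are bounded, with their derivatives. The symbol $O_c(1)$ denotes a quantity bounded in terms of $c$ only.

For all $(s,\lambda)\in U\times\C^q$, let $\theta_{s,\lambda}$ be the $(1,1)$ part, on $X_s$, of
$$-d\Big(\sum\lambda_j\beta_j+\overline{\sum\lambda_j\beta_j}\Big).$$
If $\Omega_s$ is a continuous family of test forms, then $\lambda\mapsto\int_{X_s}\theta_{s,\lambda}\wedge\Omega_s$ is a real linear form, continuous in $s$. It vanishes on $e_s(H)$ by Lemma \ref{exact}. For $D$ as in the statement, (\ref{PL}) gives
\begin{equation}\label{pairing}
\int_D\Omega_s=\int_{X_s}\theta_{s,\lambda}\wedge\Omega_s+O_c(1).
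\end{equation}
Fix a positive definite family of test forms $\Gamma_s$, given by Lemma \ref{test}. Put $v=\int_D\Gamma_s$, which is uniformly comparable to $\vol(D)$.

At $s_0$ we have $H^1(X_{s_0},\cO)=\C^q$. By Lemma \ref{exact}, there are finitely many test forms $\Omega^1,\dots,\Omega^r$ on $X_{s_0}$ whose linear forms have $e_{s_0}(H)$ as common kernel. Extend them by Lemma \ref{test}. The spaces $\C^q/e_s(H)$ form a continuous real vector bundle. So, after shrinking $U$, there is $\varepsilon>0$ such that
$$\sum_i\Big|\int_{X_s}\theta_{s,\lambda}\wedge\Omega^i_s\Big|\geq\varepsilon\|\lambda\|_s\qquad\text{on } U\times\C^q .$$
Each $|\int_D\Omega_s^i|$ is bounded by a fixed multiple of $v$. With (\ref{pairing}) this gives
\begin{equation}\label{norm}
\|\lambda\|_s\leq C_1v+O_c(1),
\end{equation}
where $C_1$ does not depend on $c$. This proves i).

Put $\delta_s(\lambda)=\int_{X_s}\theta_{s,\lambda}\wedge\Gamma_s$, so that $v=\delta_s(\lambda)+O_c(1)$. Let $\ell^0$ be the complex linear form on $\C^q$ with imaginary part $\delta_{s_0}$. The form $u^0=\ell^0\circ e_{s_0}$ on $H\otimes\C$ is real on $H$ and vanishes on $F(X_{s_0})$. So it vanishes on the space $P$ of Lemma \ref{constant}.

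As $e_s$ has constant rank, the spaces $e_s(H\otimes\C)$ form a holomorphic subbundle of $U\times\C^q$. Near $s_0$ they have a fixed supplementary subspace $N$. Let $u$ be any real linear form on $H$ which vanishes on $P$. Its complexification vanishes on $\ker e_s$ for {\bf all} $s\in U$. So we can define a complex linear form $\ell^u_s$ by
$$\ell_s^u\circ e_s=u,\qquad \ell^u_s|_N=\ell^0|_N .$$
It is holomorphic in $s$, continuous in $(u,s)$, and equal to $\ell^0$ at $(u^0,s_0)$. Its imaginary part vanishes on $e_s(H)$, as does $\delta_s$.

Since $P$ is rational, we can choose $u$ rational and arbitrarily close to $u^0$. We do so, and shrink $U$, in such a way that
$$|\im\ell^u_s(\lambda)-\delta_s(\lambda)|\leq\frac{\|\lambda\|_s}{2C_1}\qquad\text{on } U\times\C^q .$$
These choices do not depend on $c$. By (\ref{norm}) we get $|\im\ell_s^u(\lambda)-v|\leq v/2+O_c(1)$. It remains to multiply $\ell_s^u$ by a positive common denominator of the values of $u$ on $\Lambda$. $\hfill\blacksquare$\\

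Fix $c$. The function
$$\chi(s,\lambda)=\varepsilon_c\exp\big(2\pi i\,\ell_s(\lambda)\big)$$
is well defined and holomorphic on $\mathcal P$. By ii), we can choose the constant $\varepsilon_c>0$ so that $|\chi|<1$ on $W_c$. We write $\Delta^*$ for the punctured unit disc.

\begin{cor}\label{hyper}
The map $(p,\chi):W_c^+\to U\times\C^*$ is proper. Its image $Y_c$ is a closed analytic hypersurface of $U\times\C^*$, possibly empty, contained in $U\times\Delta^*$. For each $s\in U$, the number of points $(s,z)\in Y_c$ with $|z|\geq e^{-r}$ is bounded by a polynomial in $r$, which may depend on $s$.
\end{cor}

\parag{proof} On the preimage of a compact set, $\vol(D)$ is bounded by ii), and then $\|\lambda\|_s$ is bounded by i). The torus $H/\Lambda$ is compact and $W_c^+$ is closed in $\mathcal P$, so this preimage is compact. By Remmert's theorem $Y_c$ is analytic.

The fibres of $Y_c\to U$ are bounded analytic subsets of $\C^*$, so they are discrete. Each irreducible component of $Y_c$ is the image of a component of $W_c^+$, so it has generic rank $m$ over $U$. Hence it has dimension $m$.

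Now fix $s$. Up to a constant factor and a translation in $\Pic(X_s)$, the function $\chi$ is a holomorphic character of $\Pic^0(X_s)$. This character extends to a homomorphism $\Pic(X_s)\to\C^*$, because $\C^*$ is divisible. By ii), the inequality $|\chi|\geq e^{-r}$ implies $\vol(D)=O(1+r)$. The last assertion now follows from Theorem \ref{count} of the appendix. $\hfill\blacksquare$

\section{Adaptation of a theorem of Lelong.}

The projection $Y_c\to U$ is not proper, and it may have infinitely many sheets. We show that its image is nevertheless the complement of an analytic set. This is a version, for hypersurfaces, of Lelong's results on the order and the exceptional values of entire functions depending on a parameter (see [L-G.86]). We give a complete proof.

Write $B(R)$ for the ball of radius $R$ and center $0$ in $\C^m$. Let $Y$ be a reduced closed analytic hypersurface of $U\times\C^*$ contained in $U\times\Delta^*$, where $U=B(5R)$. Its fibres $Y_s$ are discrete, so $Y\to U$ is locally a branched covering. Let $\mu(s,z)$ be its local degree at $(s,z)$.

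\begin{prop}\label{Lelong}
Assume that for each $s\in U$ the number of $z\in Y_s$ with $|z|\geq e^{-r}$ is bounded by a polynomial in $r$. Then there is an integer $j_0$ with the following properties.
\begin{enumerate}[i)]
\item The sum $\sum_{z\in Y_s}\mu(s,z)|z|^{j_0}$ is bounded on $B(R)$.
\item For $j\geq j_0$, the function $\sigma_j(s)=\sum_{z\in Y_s}\mu(s,z)z^j$ is holomorphic on $B(R)$.
\item For $s\in B(R)$, the fibre $Y_s$ is empty if and only if $\sigma_j(s)=0$ for all $j>j_0$.
\end{enumerate}
\end{prop}

\parag{proof} Let $\varphi$ be a continuous function on $U\times\C^*$ which vanishes for small $|z|$. Put $\Tr\varphi\,(s)=\sum_{z\in Y_s}\mu(s,z)\varphi(s,z)$. Locally on $U$ this is a sum over the roots of a Weierstrass polynomial. So $\Tr\varphi$ is continuous, and it is plurisubharmonic when $\varphi$ is. The same holds with an extra parameter. Hence
$$N(s,w)=\sum_{z\in Y_s}\mu(s,z)\log^+|zw|$$
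is continuous and plurisubharmonic on $U\times\C$. It is a nondecreasing function of $|w|$, and it vanishes for $|w|\leq 1$.

\parag{Step 1 : the growth is uniform} The points where $\mu>1$ form an analytic set of dimension less than $m$, whose projection has measure zero. So for almost every $s$ there is an integer $A\geq 1$ such that
\begin{equation}\label{growth}
N(s,e^r)\leq Ae^{Ar}\qquad\text{for all } r\geq 0 .
\end{equation}
Choose $A$ so that (\ref{growth}) holds on a measurable set $E\subset B(R)$ of positive measure.

For $b>A$, the open set $\{N<b\}$ is pseudoconvex. It is a complete Hartogs domain $\{\log|w|<\rho_b(s)\}$, with $0\leq\rho_b\leq+\infty$. So $-\rho_b$ is plurisubharmonic or identically $-\infty$. By (\ref{growth}) we have $\rho_b\geq A^{-1}\log(b/A)$ on $E$.

If $s\in B(2R)$, the ball with center $s$ and radius $3R$ contains $E$ and lies in $U$. The mean value inequality gives
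$$\rho_b(s)\geq M^{-1}\log(b/A),\qquad\text{where } M=A\,\vol B(3R)/\vol E .$$
Letting $b$ decrease to $Ae^{Mr}$, we obtain
\begin{equation}\label{uniform}
N(s,e^r)\leq Ae^{Mr}\qquad\text{for } s\in B(2R),\ r\geq 0 .
\end{equation}
The sum of the $\mu(s,z)$ over $|z|\geq e^{-r}$ is at most $N(s,e^{r+1})$, so it is $O(e^{Mr})$ on $B(2R)$. Fix an integer $j_0>M$. Then i) holds, and the series $\sigma_j$, $j\geq j_0$, converge uniformly on $B(2R)$.

\parag{Step 2 : a volume estimate} Let $\omega_0$ be the euclidean K\"ahler form of $\C^m$, and put
$$\tau=i\,\frac{dz}{z}\wedge\frac{d\bar z}{\bar z},\qquad Y(r)=Y\cap\{s\in B(R),\ 0\leq\log|z|+r\leq 1\}.$$
We claim that
\begin{equation}\label{volume}
\int_{Y(r)}(\omega_0+\tau)^m=O(e^{Mr}).
\end{equation}
The integrand is $\omega_0^m+m\,\omega_0^{m-1}\wedge\tau$. The first term is bounded by Step 1.

For the second term, choose a smooth convex function $\psi\geq 0$ on $\R$ which vanishes on $(-\infty,-1]$, has $\psi''\geq 4$ on $[0,1]$, and is affine near $+\infty$. Put $\psi_r=\psi(\log|z|+r)$. Then $i\partial\db\psi_r\geq0$, and $i\partial\db\psi_r\geq\tau$ on the annulus defining $Y(r)$. Let $g\geq 0$ be a smooth function with compact support in $B(2R)$, equal to $1$ on $B(R)$. The function $g\psi_r$ has compact support on $Y$, so Stokes' formula gives
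$$\int_{Y(r)}\tau\wedge\omega_0^{m-1}\leq\int_Y g\,i\partial\db\psi_r\wedge\omega_0^{m-1}=\int_Y\psi_r\,i\partial\db g\wedge\omega_0^{m-1}.$$
The last integral is at most a constant times $\sup_{B(2R)}N(\cdot,e^{r+2})$. Now (\ref{uniform}) proves (\ref{volume}).

\parag{Step 3 : conclusion} Let $h:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Put $h_r=h(\log|z|+r)$. For $j\geq j_0$, the functions $\Tr(z^jh_r)$ converge uniformly to $\sigma_j$ as $r\to+\infty$.

Let $\phi$ be a smooth $(m,m-1)$-form with compact support in $B(R)$. By Stokes' formula on $Y$,
$$\int_{B(R)}\Tr(z^jh_r)\,\db\phi=\int_Yz^jh_r\,\db\phi=-\int_{Y(r)}z^j\,\db h_r\wedge\phi .$$
The form $\db h_r\wedge\phi$ is bounded for the metric $\omega_0+\tau$, uniformly in $r$. So the last integral is $O(e^{(M-j)r})$ by (\ref{volume}), and it tends to $0$. Hence $\db\sigma_j=0$, which is ii).

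Finally, for $s\in B(R)$ the series
$$\sum_{z\in Y_s}\mu(s,z)\frac{z^{j_0+1}}{1-zw}$$
defines a meromorphic function of $w\in\C$. It has a pole at $1/z$ for each $z\in Y_s$. Its Taylor coefficients at $w=0$ are the $\sigma_j(s)$ with $j>j_0$. This gives iii). $\hfill\blacksquare$

\parag{Proofs of the two theorems}
For $k\geq 1$ we define a subset $G_k$ of $S^0$, without reference to any chart. A point $s$ is in $G_k$ if there are $c\in H^2(X_s,\Z)$ and $v>0$ with the following property: in each neighbourhood of $s$, the points $s'$ such that $X_{s'}$ contains a $k$-large effective divisor of class $c$ and volume $\leq v$ do not form a set of measure zero.

Let $s_0\in S^0$, and let $U$ be the ball given by Proposition \ref{character}. We claim that\begin{equation}\label{G}
G_k\cap U=\bigcup_c\,p(W_c^+).
\end{equation}
Take a point of $W_c^+$. Each neighbourhood of it in $W_c^+$ contains a smooth point where $p$ is a submersion, so its image under $p$ has non empty interior. On a relatively compact neighbourhood the volumes are bounded, by Proposition \ref{character} ii). So the projection of our point lies in $G_k$.

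Conversely, let $s\in G_k\cap U$. The set $p(W_c\setminus W_c^+)$ has measure zero. So there is a sequence of points of $W_c^+$, with bounded volumes, whose projections tend to $s$. Along this sequence $|\chi|$ is bounded below, and by Corollary \ref{hyper} it has a cluster point in $W_c^+$ above $s$. This proves (\ref{G}).

Let $U'$ be the ball concentric with $U$ and five times smaller. By Corollary \ref{hyper}, Proposition \ref{Lelong} applies to each $Y_c$, and it gives holomorphic functions $\sigma_{c,j}$ on $U'$. By (\ref{G}),
\begin{equation}\label{Z}
U'\setminus G_k=\{s\in U'\ :\ \sigma_{c,j}(s)=0\ \text{ for all } c \text{ and all } j>j_0(c)\}.
\end{equation}
So $S^0\setminus G_k$ is a closed analytic subset of $S^0$. As $S^0$ is connected, either $G_k$ is empty or its complement is nowhere dense. By (\ref{G}) and the conclusion of Section 2, we have $a(X_s)\geq k$ on $G_k$, and the set of $s\notin G_k$ with $a(X_s)\geq k$ is negligible.

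Let $a$ be the largest $k$ with $G_k\neq\emptyset$, and put $Z=S^0\setminus G_a$. If there is no such $k$, put $a=0$ and $Z=\emptyset$. Then i) holds. As $G_{a+1}$ is empty, the set where $a(X_s)>a$ is negligible. So are $Z$ and $S\setminus S^0$, which gives ii). This proves Theorem \ref{premier}.

Now let $a\geq 1$ and $s_0\in Z$, and use (\ref{Z}) with $k=a$. Near $s_0$, finitely many of the functions $\sigma_{c,j}$ suffice to define $Z$. By the \L ojasiewicz inequality there is $\nu>0$ such that, for each $s\notin Z$ close to $s_0$, one of these functions satisfies
$$|\sigma_{c,j}(s)|\geq\dist(s,Z)^\nu .$$
Since $j>j_0(c)$, Proposition \ref{Lelong} i) shows that $|\sigma_{c,j}(s)|$ is at most a constant times $\max\{|z|:(s,z)\in Y_c\}$. So there is a point of $W_c^+$ above $s$ where $-\log|\chi|\leq\nu\log(1/\dist(s,Z))+O(1)$. Only finitely many classes $c$ occur. Proposition \ref{character} ii) then bounds the volume of the divisors of the corresponding line bundle, and Lemma \ref{large} gives their Iitaka dimension. This proves Theorem \ref{second}. $\hfill\blacksquare$

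\newpage

\section{Appendix}

We prove here the counting statement used in Corollary \ref{hyper}. It rests on the finiteness theorem of Fischer-Forster [F-F.79] and Campana [C.82]: on a compact connected complex manifold, only finitely many prime divisors dominate the algebraic reduction.

\begin{thm}\label{count}
Let $X$ be a compact connected hermitian manifold. Let $\chi:\Pic(X)\to\C^*$ be a homomorphism which is holomorphic on $\Pic^0(X)$. The number of values of $\chi$ on the bundles $\cO(D)$, with $D$ effective of volume $\leq r$, is bounded by a polynomial in $r$.
\end{thm}

\parag{proof} By (\ref{PL}) and duality, the Bott-Chern class of an effective divisor $D$ has norm $O(\vol(D))$. Conversely, a Gauduchon metric bounds the volume of $D$ in terms of this norm. So, for a surjective holomorphic map $g$ between compact manifolds, we have
\begin{equation}\label{pull}
\vol(g^*D)=O(\vol(D)).
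\end{equation}

After a sequence of blow-ups with smooth centers, the algebraic reduction becomes a holomorphic map $f:X\to B$ with connected fibres, onto a projective manifold $B$ of dimension $a=a(X)$ (see [U.75], Section 3). These blow-ups do not change $\Pic^0$, and they embed the old Picard group in the new one. We extend $\chi$, using the divisibility of $\C^*$. By (\ref{pull}) it is enough to treat this new $X$.

Let $\Sigma\subset B$ be a hypersurface containing the critical values of $f$ (empty if $a=0$). Let $E_1,\dots,E_l$ be the prime divisors of $X$ which dominate $B$ or lie in $f^{-1}(\Sigma)$. They are finite in number, by the theorem recalled above.

Over $B\setminus\Sigma$ the map $f$ is a submersion with connected fibres. So for any other prime divisor $D_0$, the image $f(D_0)$ is a prime divisor of $B$, and $f^*f(D_0)-D_0$ is an effective combination of the $E_i$.

Let $\omega$ be the hermitian form of $X$ and $\omega_B$ a K\"ahler form on $B$. By Lelong's inequality, the volumes of the smooth fibres of $f$ have a lower bound $\varepsilon>0$. By Fubini's theorem,
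$$\varepsilon\int_{f(D_0)}\omega_B^{a-1}\leq\int_{D_0}\omega^{n-a}\wedge f^*\omega_B^{a-1}=O(\vol(D_0)).$$

It follows that an effective divisor $D$ of volume $\leq r$ can be written
$$D=f^*D'+\sum_i m_iE_i ,$$
where $D'$ is an effective divisor of $B$ of volume $O(r)$. Each $m_i$ is the difference between the multiplicities of $E_i$ in $D$ and in $f^*D'$. So $|m_i|=O(r)$, by (\ref{pull}).

The holomorphic character $\chi\circ f^*$ is trivial on the compact torus $\Pic^0(B)$. Hence $\chi(\cO(D))$ depends only on the integers $m_i$ and on the class of $D'$ in $H^2(B,\Z)$. This class has norm $O(r)$, so there are $O\big((1+r)^{\,l+b_2(B)}\big)$ possibilities in all. $\hfill\blacksquare$

\newpage

\section{References}

\begin{enumerate}

\item[{[B.14]}] Barlet, D. {\it Two semi-continuity results for the algebraic dimension of compact complex manifolds}, arXiv:1404.1870.

\item[{[B.16]}] Barlet, D. {\it Note on the semi-continuity of the algebraic dimension}, arXiv:1610.02238.

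\item[{[B.17]}] Barlet, D. {\it Gauduchon's form and compactness of the space of divisors}, arXiv:1705.01743.

\item[{[B-S.76]}] B\u anic\u a, C. and St\u an\u a\c sil\u a, O. {\it Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\item[{[C.81]}] Campana, F. {\it R\'eduction alg\'ebrique d'un morphisme faiblement K\"ahl\'erien propre et applications}, Math. Ann. 256 (1981), pp.157-189.

\item[{[C.82]}] Campana, F. {\it Sur les diviseurs non-polaires d'un espace analytique compact}, J. Reine Angew. Math. 332 (1982), pp.126-133.

\item[{[D-T.12]}] Dloussky, G. and Teleman, A. {\it Infinite bubbling in non-K\"ahlerian geometry}, Math. Ann. 353 (2012), pp.1283-1314.

\item[{[F-F.79]}] Fischer, G. and Forster, O. {\it Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. 306 (1979), pp.88-93.

\item[{[F-P.10]}] Fujiki, A. and Pontecorvo, M. {\it Non-upper-semicontinuity of algebraic dimension for families of compact complex manifolds}, Math. Ann. 348 (2010), pp.593-599.

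\item[{[G.77]}] Gauduchon, P. {\it Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris, S\'er. A 285 (1977), pp.387-390.

\item[{[L-G.86]}] Lelong, P. and Gruman, L. {\it Entire functions of several complex variables}, Grundlehren Math. Wiss. 282, Springer, 1986.

\item[{[P.13]}] Popovici, D. {\it Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. 194 (2013), pp.515-534.

\item[{[P.19]}] Popovici, D. {\it Adiabatic limit and deformations of complex structures}, arXiv:1901.04087.

\item[{[R.24]}] Rao, S. {\it Upper semicontinuity of algebraic dimension}, arXiv:2407.02022 (revised version).

\item[{[S.07]}] Schweitzer, M. {\it Autour de la cohomologie de Bott-Chern}, arXiv:0709.3528.

\item[{[U.75]}] Ueno, K. {\it Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

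\end{enumerate}

\end{document}
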